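\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{The Choice Number of Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Wang and Zeng settled a conjecture of Alon, Krivelevich and
Sudakov by showing that
\[
\ch(G(n,p))=(1+o(1))\chi(G(n,p))
\]
with high probability whenever $np\to\infty$. We give a short,
elementary proof of this theorem for the whole range of $p$.
It needs neither the known asymptotics of the chromatic number nor
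any hypergraph matching theorem. Its only external tools are the
inequalities of H\"older and McDiarmid.

We merge colours at random until the palette is only a constant factor
larger than a list. A largest partial colouring by independent sets of
one fixed size then misses very few vertices, by double counting and a
single exchange. The independent sets come from one second-moment
estimate that is valid at all densities.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a list colouring problem, every vertex $v$ of a graph $G$ has its own
set $L(v)$ of permitted colours, and we seek a proper colouring that
gives each $v$ a colour from $L(v)$. The smallest $k$ for which this can
be done whenever all lists have $k$ colours is the \emph{choice number}
$\ch(G)$. Equal lists show that the chromatic number satisfies
$\chi(G)\le\ch(G)$. There is no general bound in the other direction,
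since bipartite graphs can have arbitrarily large choice
number~\cite{ERT}.

For the random graph $G(n,p)$ the two parameters are much closer.
Alon~\cite{Alon92} showed that $\ch(G(n,1/2))=o(n)$ with high
probability, and Kahn found the asymptotic value (see~\cite{Alon93}).
Alon, Krivelevich and Sudakov determined the order of magnitude of
$\ch(G(n,p))$ for $2<np\le n/2$ and proposed the following.

\begin{conjecture}[\cite{AKS}]
If $np\to\infty$, then $\ch(G(n,p))/\chi(G(n,p))$ tends to $1$ in
probability.
\end{conjecture}

For $p$ bounded away from $1$, the conjecture was verified down to
about $p=n^{-1/4}$ by Krivelevich~\cite{Kriv}, and then down to about
$p=n^{-1/3}$ in~\cite{KSVW,FMPP}. Krivelevich and Vu~\cite{KV} bounded
the ratio by $2+o(1)$ for all $p\le0.9$ with $np\to\infty$. The full
statement is a recent theorem of Wang and Zeng.

\begin{theorem}[\cite{WZ}]\label{thm:main}
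For every sequence $p=p(n)\in(0,1)$ with $np\to\infty$, the graph
$G=G(n,p)$ satisfies $\ch(G)=(1+o(1))\chi(G)$ with high probability.
\end{theorem}

Their proof has two branches. The first relies on the asymptotic formula
for $\chi(G(n,p))$, due to Bollob\'as~\cite{Bol88}, \L uczak~\cite{Luc}
and Isaev and Kang~\cite{IK}, and on a completion lemma from~\cite{KV}.
The second, for $p$ very close to $1$, relies on Janson's inequality and
on Kahn's hypergraph matching theorem~\cite{Kahn}.
Guo and Wang~\cite{GW} have since proved the stronger statement for the
paint number, with an explicit error term. They use two strategies for
the painting game. One maintains vertex weights and a growing set of
priority vertices, and the other maintains a queue with counters and
exemptions. Their independent sets come from the estimates of~\cite{WZ}
and from a sharper tail bound proved by the entropy method.

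In this paper we prove Theorem~\ref{thm:main} without these results or
strategies. All of the list colouring is contained in one deterministic
statement, which serves for every $p$.

\begin{theorem}\label{thm:det}
For every $\varepsilon\in(0,1)$ there is a constant $C$ with the
following property. Let $k,m,s$ be positive integers, and let $G$ be a
graph on $n\le me^{k/C}$ vertices such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item every set of $m$ vertices contains an independent set of size $s$;
\item every nonempty set of at most $Cm$ vertices induces a subgraph of
average degree less than $\varepsilon k$;
\item either $n\le sk$, or else $s^2\le m$ and $G$ has a proper colouring
with at most $k$ classes, each of size at most $s+1$.
\end{enumerate}
Then $\ch(G)\le k+7\lceil\varepsilon k\rceil$.
\end{theorem}

The second alternative in (iii) is needed when $s$ is bounded and
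$(1-p)n^{2/(s+1)}$ is of constant order. Independent sets of size $s+1$
then affect the leading term of $\chi(G(n,p))$, although some vertex sets
of linear size contain none.

Three arguments account for the simplification. A random merging of
colours replaces the completion lemma. An exchange argument replaces
Kahn's theorem. A short second-moment estimate replaces both the
chromatic-number asymptotics and Janson's inequality.
We retain from~\cite{WZ} the plan of finding nearly optimal independent
sets in all large vertex sets, and the separate role of classes of size
$s+1$. Other borrowed ideas are credited in the next section.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument.
Section~\ref{sec:independent} verifies condition (i) for $G(n,p)$, and
Section~\ref{sec:lists} proves Theorem~\ref{thm:det}.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

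\section{Proof overview}\label{sec:overview}

Throughout, logarithms are natural and
\[
d=np\to\infty,\qquad \Lambda=\log d,\qquad
\lambda=\log\frac1{1-p},\qquad a=\frac{2\Lambda}{\lambda}.
\]
The first moment bounds the independence number of $G(n,p)$ by $a+2$.
We apply Theorem~\ref{thm:det} with $s$ slightly below $a$ and with $m$
about $n/\Lambda^4$.

\medskip
\noindent\textbf{Finding independent sets.}
We count families of disjoint independent sets covering about half of a
smaller random graph on $N$ vertices. The second moment shows that such
a family exists with probability $e^{-o(N)}$. Concentration turns this
into an exponentially small bound on the probability that there is no
independent $s$-set. Combining a weak second-moment bound with
concentration is an idea of Frieze~\cite{Frieze}, and overlaps of two
such families also appear in~\cite{GW}. To pass to all $m$-sets we follow
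Wang and Zeng, who used an inequality of Bollob\'as~\cite{Bol98} that is
a special case of Lemma~\ref{lem:finner} below.

\medskip
\noindent\textbf{Colouring from a small palette.}
Suppose that all lists lie in a palette of $O(k)$ colours. Colour as many
disjoint independent $s$-sets as possible, each with its own colour.
If many vertices remain, double counting gives more than $k$ colours
that are frequent in their lists. All of these colours must be in use,
which is impossible if $n\le sk$. Under the other alternative in (iii),
the vertices carrying these colours include many whole classes of size
$s+1$. Some unused colour is frequent on those classes, and one exchange
brings it into use. Beforehand we remove the classes whose lists share a
colour, as in~\cite{RS,WZ}.

\medskip
\noindent\textbf{Making the palette small.}
We map the original colours at random into a set of size $O(k)$.
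Any proper colouring from the images of the lists lifts to one from the
lists themselves. Such maps are used for colour space reduction in
distributed algorithms~\cite{HKMN}; see~\cite{BK} for list colouring from
a bounded palette in general. Few lists shrink much. We colour their
vertices first, after enlarging this set by a closure step of the kind
used in~\cite{LucConc,GW}. As in~\cite{WZ}, some colours are held back
for the vertices left over at the end.

\section{Independent sets in large vertex sets}\label{sec:independent}

Our aim in this section is the following estimate. Unlike
\cite[Lemma~3.2]{WZ}, it does not assume that $a\to\infty$.

\begin{proposition}\label{prop:independent}
Fix $\varepsilon\in(0,1)$, and put
\[
s=\max\{1,\lfloor(1-\varepsilon)a\rfloor\},\qquad
m=\lceil n/\Lambda^4\rceil.
\]
With high probability, every set of $m$ vertices of $G(n,p)$ contains an
independent set of size $s$.
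\end{proposition}

We first work on $N=\lfloor n/\Lambda^{10}\rfloor$ vertices.
Since $n\ge d$ and $\lambda\ge p$, we have $N\to\infty$ and
\begin{equation}\label{eq:a}
a\le\frac{2\Lambda}{p},\qquad
\frac aN=O\Bigl(\frac{\Lambda^{11}}{d}\Bigr)=o(1).
\end{equation}

\subsection{A second-moment estimate}

\begin{lemma}\label{lem:second}
Fix $\gamma\in(0,1)$. Let $r=r(n)$ be an integer with
$1\le r\le(1-\gamma)a$, and put $b=\lfloor N/(2r)\rfloor$.
With probability at least $e^{-o(N)}$, the graph $G(N,p)$ contains $b$
disjoint independent sets of size $r$.
\end{lemma}

\begin{proof}
Among all sequences of $b$ disjoint $r$-subsets of $[N]$, let $X$ count
those whose sets are all independent. Fix one sequence
$(P_1,\dots,P_b)$, and choose another, $(Q_1,\dots,Q_b)$, uniformly at
random. By symmetry,
\[
\frac{\E X^2}{(\E X)^2}=\E(1-p)^{-J}=\E e^{\lambda J},
\qquad\text{where}\quad J=\sum_{i,j}\binom{|P_i\cap Q_j|}{2}.
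\]
As $\Prob(X>0)\ge(\E X)^2/\E X^2$, it suffices to prove
$\E e^{\lambda J}\le e^{o(N)}$.

Put $h=\lceil r/\Lambda^2\rceil$. Generate $Q_1,\dots,Q_b$ in turn, one
vertex at a time, drawing uniformly without replacement. Call a vertex of
$Q_j$ \emph{heavy} if it lands in a set $P_i$ that already contains at
least $h$ vertices of $Q_j$. At each draw there are at most
$r/h\le\Lambda^2$ such sets $P_i$, and at least $N/2$ vertices are
available. Whatever the earlier draws were, the new vertex is therefore
heavy with probability at most
\[
\rho=\frac{2\Lambda^2r}{N}=O\Bigl(\frac{\Lambda^{13}}d\Bigr).
\]

The number of heavy vertices is $H=\sum_{i,j}(|P_i\cap Q_j|-h)^+$,
where $y^+=\max\{y,0\}$. For $0\le x\le r$ we have
\[
x(x-1)=x(h-1)+x(x-h)\le x(h-1)+r(x-h)^+.
\]
Summing over $x=|P_i\cap Q_j|$ gives $2J\le N(h-1)+rH$.
Now $\lambda r\le2(1-\gamma)\Lambda$, and hence
$\lambda(h-1)\le\lambda r/\Lambda^2\le2/\Lambda$. It follows that
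$\lambda J\le N/\Lambda+(1-\gamma)\Lambda H$. There are at most $N$
draws, so
\[
\E e^{\lambda J}
\le e^{N/\Lambda}\,\E\bigl[d^{(1-\gamma)H}\bigr]
\le e^{N/\Lambda}\bigl(1+\rho d^{1-\gamma}\bigr)^N=e^{o(N)}.\qedhere
\]
\end{proof}

\subsection{From one set to all large sets}

We need two standard inequalities for independent random variables.

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $Y$ be a function of $t$ independent random variables, and suppose
that changing one of them changes $Y$ by at most $1$. For $u\ge0$, each
of $\Prob(Y\ge\E Y+u)$ and $\Prob(Y\le\E Y-u)$ is at most $e^{-2u^2/t}$.
\end{lemma}

\begin{lemma}[Finner~\cite{Finner}]\label{lem:finner}
Let each of the events $A_1,\dots,A_t$ be determined by a specified
subset of a finite family of independent random variables. If every
variable lies in at most $q\ge1$ of these subsets, then
$\Prob(\bigcap_jA_j)\le\prod_j\Prob(A_j)^{1/q}$.
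\end{lemma}

The second lemma is repeated use of H\"older's inequality. Start with
$f_j=\mathbf 1_{A_j}$ and take the variables $\xi$ one at a time,
replacing each $f_j$ by $(\E_\xi f_j^q)^{1/q}$. At most $q$ of the
functions depend on $\xi$, so this does not decrease $\E\prod_jf_j$.
At the end, $f_j$ is the constant $\Prob(A_j)^{1/q}$.

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
There is nothing to prove when $s=1$, so assume $s\le(1-\varepsilon)a$.
Put $r=\lfloor(1+\varepsilon)s\rfloor$ and $b=\lfloor N/(2r)\rfloor$.
Then $r\le(1-\varepsilon^2)a$ and
$r-s+1>\varepsilon s\ge\varepsilon r/2$.
By~\eqref{eq:a}, $br\ge N/3$ for large $n$.

Let $F=G(N,p)$, and let $Y$ be the largest number of vertices in a union
of $b$ independent sets of $F$. Changing the edges at one vertex changes
$Y$ by at most $1$. Thus Lemma~\ref{lem:mcd} applies with $t=N$, the
$i$th variable recording the edges from vertex $i$ to earlier vertices.
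Lemma~\ref{lem:second} gives $\Prob(Y\ge br)\ge e^{-o(N)}$, so the upper
tail bound forces $\E Y\ge br-o(N)$. On the other hand, $\alpha(F)<s$
implies
\[
Y\le b(s-1)\le br-\varepsilon N/6\le\E Y-\varepsilon N/7
\]
for large $n$. The lower tail bound now yields
$\Prob(\alpha(F)<s)\le e^{-\varepsilon^2N/25}$.

Fix an $m$-set $U$ in $G=G(n,p)$. If $\alpha(G[U])<s$, then
$\alpha(G[S])<s$ for all $\binom mN$ subsets $S\subseteq U$ of size $N$.
Each pair in $U$ lies in $\binom{m-2}{N-2}$ of them, and
$\binom mN/\binom{m-2}{N-2}\ge m^2/N^2$. By Lemma~\ref{lem:finner},
\[
\Prob\bigl(\alpha(G[U])<s\bigr)
\le\exp\Bigl(-\frac{\varepsilon^2m^2}{25N}\Bigr)
\le\exp\Bigl(-\frac{\varepsilon^2n\Lambda^2}{25}\Bigr)=o(2^{-n}).
\]
A union bound over $U$ finishes the proof.
\end{proof}

\section{From independent sets to list colourings}\label{sec:lists}

We prove Theorem~\ref{thm:det} by colouring almost all vertices when the
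palette is small, and then reducing arbitrary lists to that case.

\subsection{An exchange lemma}

\begin{lemma}\label{lem:exchange}
Let $G$ be an $n$-vertex graph satisfying \textup{(i)} and \textup{(iii)}
of Theorem~\ref{thm:det}, and let $\ell\ge1$. Suppose that every vertex
has a list of at least $k+\ell$ colours from a palette of $K$ colours.
Then all but at most $4m(K/\ell)^2$ vertices can be properly coloured
from their lists.
\end{lemma}

\begin{proof}
Under the second alternative in (iii), we may assume that no nonempty
class of the given colouring has a colour common to all its lists.
Indeed, we can give such a colour to the class, remove the class, delete
the colour from the other lists and lower $k$ by one. This preserves the
hypotheses, or else leaves no vertices.

A \emph{packing} is a family of disjoint independent $s$-sets with
distinct colours, the colour of each set lying in the lists of all its
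vertices. Take a packing with the largest possible number $t$ of sets,
and let $U$ be the set of vertices it misses. Suppose for a contradiction
that $|U|>4m(K/\ell)^2$.

\smallskip
\noindent\textbf{Step 1: Colours that are frequent on $U$.}
Let $B$ be the set of colours lying in the lists of at least $2m$
vertices of $U$. Adding up the list sizes over $U$ gives
\[
(k+\ell)|U|\le|B||U|+2mK.
\]
Since $|U|>4mK/\ell$, we get $|B|>k+\ell/2$.
By (i) and maximality, the packing uses every colour of $B$. So the set
$W$ of vertices with a colour from $B$ satisfies
\begin{equation}\label{eq:W}
|W|=s|B|>sk+\ell/2.
\end{equation}
This is absurd if $n\le sk$. We are left with the second alternative
in~(iii).

\smallskip
\noindent\textbf{Step 2: An unused colour that is frequent on $W$.}
By~\eqref{eq:W}, more than $\ell/2$ classes of size $s+1$ lie entirely in
$W$. A colour occurs in at most $s$ lists of such a class, and
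$st\le n\le(s+1)k$. Hence the lists of the class contain at least
\[
(s+1)(k+\ell)-st\ge(s+1)\ell
\]
occurrences of unused colours. As $|U|\le(s+1)k\le(s+1)K$, the number of
vertices of $W$ whose lists contain some particular unused colour $c$ is
at least
\[
\frac{(s+1)\ell^2}{2K}\ge\frac{|U|\ell^2}{2K^2}>m.
\]
By (i), there is an independent $s$-set $Q\subseteq W$ with $c$ in all
its lists.

\smallskip
\noindent\textbf{Step 3: The exchange.}
The set $Q$ meets at most $s$ sets of the packing, and their colours lie
in $B$. Replace these sets, one after another, by disjoint independent
$s$-sets inside $U$ with the same colours. This is possible by (i),
because each of these colours occurs in at least $2m$ lists on $U$ and we
take at most $s^2\le m$ vertices in total. Now add $Q$ with colour $c$.
The result is a packing with $t+1$ sets, a contradiction.
\end{proof}

\subsection{Merging colours}

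\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $T=\lceil32/\varepsilon\rceil$, $C=(14T/\varepsilon)^2$ and
$\ell=\lceil\varepsilon k\rceil\le k$. Give each vertex $v$ a list $L(v)$
of $D=k+7\ell\le8k$ colours. By (ii), every nonempty subgraph on at most
$Cm$ vertices has a vertex of degree less than $\ell$. The greedy
algorithm therefore shows that
\begin{equation}\label{eq:small}
\ch(G[S])\le\ell\qquad\text{whenever }|S|\le Cm.
\end{equation}

\smallskip
\noindent\textbf{Step 1: A random map to a small palette.}
Take disjoint sets $A$ and $R$ with $|A|=T(k+3\ell)$ and $|R|=3T\ell$,
and let $K=T(k+6\ell)$ be their total size. Send each original colour $c$
to an independent, uniformly random element $\varphi(c)$ of $A\cup R$.
Since $2\ell K\ge2\varepsilon Tk^2\ge D^2$, a given element belongs to
$\varphi(L(v))$ with probability at least
\[
\frac DK-\frac{D^2}{2K^2}
=\frac1T+\frac\ell K-\frac{D^2}{2K^2}\ge\frac1T.
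\]
Thus $|\varphi(L(v))\cap A|$ and $|\varphi(L(v))\cap R|$ have means at
least $k+3\ell$ and $3\ell$, respectively. Call $v$ \emph{bad} if
\[
|\varphi(L(v))\cap A|<k+2\ell\qquad\text{or}\qquad
|\varphi(L(v))\cap R|<2\ell.
\]
By Lemma~\ref{lem:mcd}, this has probability at most
$2e^{-2\ell^2/D}\le2e^{-\varepsilon^2k/4}\le2m/n$.
Fix a map $\varphi$ with at most $2m$ bad vertices.

\smallskip
\noindent\textbf{Step 2: Colouring the bad vertices.}
Let $Z$ start as the set of bad vertices. While some vertex outside $Z$
has at least $\ell$ neighbours in $Z$, add it to $Z$. After $2m$
additions, $Z$ would have at most $4m$ vertices and span at least
$2m\ell$ edges, contrary to (ii). So the process stops with $|Z|<4m$,
and~\eqref{eq:small} lets us colour $G[Z]$ from the original lists.

For $v\notin Z$, form $L'(v)$ by deleting from $L(v)$ the colours on the
neighbours of $v$ in $Z$. Fewer than $\ell$ colours are deleted, so
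\[
|\varphi(L'(v))\cap A|\ge k+\ell,\qquad
|\varphi(L'(v))\cap R|\ge\ell.
\]

\smallskip
\noindent\textbf{Step 3: Colouring the other vertices.}
The graph $G-Z$ inherits (i) and (iii). By Lemma~\ref{lem:exchange}, we
can colour it from the lists $\varphi(L'(v))\cap A$, except for at most
$4m(K/\ell)^2\le Cm$ vertices. By~\eqref{eq:small}, we can colour those
from the lists $\varphi(L'(v))\cap R$. As $A$ and $R$ are disjoint, this
gives a proper colouring $f$ of $G-Z$.

Finally, give each $v\notin Z$ any colour $c\in L'(v)$ with
$\varphi(c)=f(v)$. Adjacent vertices outside $Z$ receive colours with
different images, and the definition of $L'$ rules out conflicts with
$Z$. Hence $G$ is properly coloured from the lists $L(v)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to check (ii) and (iii) for $G(n,p)$, with $k$ close to the
chromatic number. Only first moments are needed.

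\subsection{Two first-moment estimates}

\begin{lemma}\label{lem:first}
With high probability, $G=G(n,p)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item Every nonempty set of at most $n/\Lambda^3$ vertices induces a
subgraph of average degree less than $d/\Lambda^2$.
\item $\alpha(G)<a+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $y=d/\Lambda^2$. Given $1\le x\le n/\Lambda^3$, put
$z=expy^{-1}=e\Lambda^2x/n$, so that $z\le e/\Lambda<1$.
A fixed $x$-set spans at least $j=\lceil xy/2\rceil$ edges with
probability at most $(ex^2p/(2j))^j\le z^{xy/2}$, and there are at most
$(en/x)^x=(e^2\Lambda^2/z)^x$ such sets. Since $y\to\infty$, the failure
probability is at most
\[
\sum_{x\ge1}\Bigl(e^2\Lambda^2(e/\Lambda)^{y/2-1}\Bigr)^x=o(1).
\]

For (b), put $u=\lceil a\rceil+2$. We have $e^{-\lambda a/2}=1/d$ and
$pe^{\lambda/2}=2\sinh(\lambda/2)\ge\lambda$. So the expected number of
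independent $u$-sets is at most
\[
\Bigl(\frac{en}u\,e^{-\lambda(u-1)/2}\Bigr)^u
\le\Bigl(\frac e{upe^{\lambda/2}}\Bigr)^u
\le\Bigl(\frac e{u\lambda}\Bigr)^u
\le\Bigl(\frac e{2\Lambda}\Bigr)^u=o(1).\qedhere
\]
\end{proof}

\subsection{Applying the deterministic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon\in(0,1/10)$. Take $C$ from Theorem~\ref{thm:det}, and
$s,m$ from Proposition~\ref{prop:independent}. Let $G=G(n,p)$.
We claim that, with high probability, (iii) holds for some integer $k$
with
\begin{equation}\label{eq:k}
\frac n{s+1}\le k\le(1+10\varepsilon)\chi(G)+1.
\end{equation}
We treat separately the values of $n$ in each of two cases.

\smallskip
\noindent\textbf{Case 1: $a>1/(2\varepsilon)$.}
Take $k=\lceil n/s\rceil$, so that $n\le sk$.
Here $s\ge(1-3\varepsilon)a$, while Lemma~\ref{lem:first}(b) gives
$\chi(G)\ge n/(a+2)\ge n/((1+4\varepsilon)a)$.
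This implies~\eqref{eq:k}.

\smallskip
\noindent\textbf{Case 2: $a\le1/(2\varepsilon)$.}
Now $s$ is bounded, so $s^2\le m$ for large $n$.
Also $\lambda\to\infty$, $p\to1$ and
$s+2>(1-\varepsilon)a+1\ge a+1/2$. The expected number of vertices lying
in an independent $(s+2)$-set is therefore at most
\[
n^{s+2}e^{-\lambda\binom{s+2}2}
=n\bigl(ne^{-\lambda(s+2)/2}\bigr)^{s+1}
\le n\bigl(e^{-\lambda/4}/p\bigr)^{s+1}=o(n).
\]
By Markov's inequality, with high probability there are at most
$\varepsilon n/(s+1)$ such vertices. In an optimal colouring of $G$,
split every class of size at least $s+2$ into single vertices, and let
$k$ be the new number of classes. Then (iii) holds, $k\ge n/(s+1)$, and
$k\le\chi(G)+\varepsilon n/(s+1)\le\chi(G)+\varepsilon k$.
Again~\eqref{eq:k} follows.

\smallskip
In both cases $s\le2\Lambda/p$ by~\eqref{eq:a}, so
$k\ge n/(2s)\ge d/(4\Lambda)$. For large $n$ we thus have
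\[
n/m\le\Lambda^4\le e^{k/C},\qquad Cm\le n/\Lambda^3,\qquad
d/\Lambda^2\le\varepsilon k.
\]
Proposition~\ref{prop:independent} gives (i), and
Lemma~\ref{lem:first}(a) gives (ii). By Theorem~\ref{thm:det}, with high
probability
\[
\chi(G)\le\ch(G)\le(1+7\varepsilon)k+7
\le(1+7\varepsilon)(1+10\varepsilon)\chi(G)+9.
\]
Since $k\to\infty$, the upper bound in~\eqref{eq:k} shows that
$\chi(G)\to\infty$. As $\varepsilon$ can be arbitrarily small, the
theorem follows.
\end{proof}

\section{Concluding remarks}

\noindent\textbf{The chromatic number.}
If $a\to\infty$, then Case~1 applies for every fixed $\varepsilon$, and
both $\chi(G)$ and $\ch(G)$ are $(1+o(1))n/a$ with high probability.
The formula of~\cite{Bol88,Luc,IK}, which is an input to the proof
in~\cite{WZ}, is thus a consequence of the argument above.

\medskip
\noindent\textbf{Bounded colour classes.}
Theorem~\ref{thm:det} also contains the deterministic
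result~\cite[Theorem~1.3]{WZ}. There $s$ is fixed, $G$ has a colouring
with $k$ classes of size at most $s+1$, and (i) holds with
$m=\lfloor\delta n\rfloor+1$. Since $k\ge n/(s+1)$, for small $\delta$ and
large $n$ we have $Cm\le\varepsilon k$, $s^2\le m$ and $n\le me^{k/C}$.
So the remaining hypotheses hold automatically.

\medskip
\noindent\textbf{The paint number.}
The choice of $\varphi$ and the exchange both use all the lists at once.
Our proof therefore does not give the online result of Guo and
Wang~\cite{GW}, and we have not tried to match their error terms.

\end{document}
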